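# New bases for the groups $G(\ell,1,n)$ and for Weyl groups with unequal parameters

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $c$ be a family of irreducible representations of a Weyl group and let $\mathcal R_c$ be the free abelian group on $c$. Lusztig [L19], [L18] found a second basis of $\mathcal R_c$. It contains the special representation and all constructible representations, and its matrix with respect to $c$ is unitriangular with entries in $\mathbb N$. In [L23] he derived this basis by $J$-induction from a list of precuspidal families and indexed it by pairs of subgroups ([L23, 2.5, 2.7, 4.9, 6.5]). These results, like the later [L26a], concern Weyl groups with equal parameters. The paper [L20] extends the basis to unipotent representations.

We construct such a basis for the complex reflection groups $G(\ell,1,n)$ with any integral charge $s_0\ge\dots\ge s_{\ell-1}$, and for all irreducible Weyl groups with unequal positive parameters. No list of families is needed. We take the constructible representations together with everything that truncated induction produces from smaller groups. We prove that each of these has exactly one constituent of maximal $\mathbf b$-invariant, that this constituent has multiplicity one, and that it determines the representation. Adjoining the irreducible representations which do not arise as such constituents gives the basis (Theorems 3.6 and 5.2). In type $B_n$ with equal parameters this is Lusztig's basis.

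For $\ell\ge3$ the constructible representations are those defined by Leclerc and Miyachi [LM] through canonical bases, and the main work (§2) is to control their constituents. Bonnafé [B] studied constituents of *minimal* $\mathbf b$-invariant for Coxeter groups and asked for an analogue for [LM]. Our result concerns the opposite extreme.

**0.2.** We also sharpen the known results for equal parameters. In classical types we determine the partial order of [L23, 2.7] (Theorem 4.6), and we give a formula for every entry of the inverse transition matrix (Theorem 4.4). In type $B_n$ both results hold for all positive integral ratios of the parameters, as does an indexing by pairs of subgroups (4.7). The same method disproves Lusztig's conjecture [L24, 3.4] on the entries of the Fourier transform in the new basis (Theorem 6.3).

We do not treat other complex reflection groups, and for $\ell\ge3$ we have no indexing by subgroups.

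**0.3.** Several ideas come from elsewhere. The order in 1.2 is containment of $\ell$-cores, applied along a path as in the path dominance order of [EW]. The argument in 2.3 is a folding of paths in the spirit of Littelmann's model. The diagrams in §4 are Lusztig's systems of intervals [L19], [L20] (see also [LM]), and their description by Dyck paths is in [L26b]. The sums in 4.3 are a signed variant of the tree labellings of Lascoux and Schützenberger [LS].

**0.4.** *Notation.* We write $[i,j]=\{z\in\mathbb Z;\ i\le z\le j\}$ and $z_+=\max(z,0)$. The residue of $z$ modulo $2$ is $\bar z\in\{0,1\}$. A basis vector *occurs* in a linear combination if its coefficient is nonzero.

## 1. Words and paths

**1.1.** Fix $\ell\ge2$ and put $L=[0,\ell-1]$. A *letter* is a subset $A\subset L$. Its characteristic function is $1_A\in\mathbb N^L$, and $\mathbf 1=1_L$. The letters $\emptyset,L$ are called *trivial*. A *word* $w=A_1\dots A_N$ has *type* $(|A_1|,\dots,|A_N|)$, *path* $w(t)=1_{A_1}+\dots+1_{A_t}$ ($t\in[0,N]$) and *end* $w(N)$.

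For $u\in\mathbb N^L$ let $u^\downarrow$ be its weakly decreasing rearrangement. On weakly decreasing vectors we use the dominance order: $\kappa\trianglelefteq\kappa'$ if the two have the same sum and $\sum_a(\kappa_a-j)_+\le\sum_a(\kappa'_a-j)_+$ for all $j\in\mathbb N$.

**1.2.** For $u\in\mathbb N^L$ and $x\in\mathbb Z$ put
$$\beta(u)=\{\ell j+a;\ a\in L,\ 0\le j<u_a\},\qquad R_x(u)=|\{y\in\beta(u);\ y\ge x\}|.$$
For a letter $A$, and for $j\in\mathbb N$, $i\in[0,\ell]$, we have

(a) $R_x(u+1_A)=R_x(u)+|\{a\in A;\ \ell u_a+a\ge x\}|$,

(b) $R_{\ell j+i}(u)=\sum_a\big((u+1_{[i,\ell-1]})_a-j-1\big)_+$.

For $u',u$ with the same sum, write $u'\preceq u$ if $R_x(u')\le R_x(u)$ for all $x$. This is a partial order. It is unchanged by adding $\mathbf 1$ to both sides, since $\beta(u+\mathbf 1)=L\sqcup(\beta(u)+\ell)$. For words $v,w$ of the same type, write $v\preceq w$ if $v(t)\preceq w(t)$ for all $t$.

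**1.3.** Fix integers $s=(s_0\ge\dots\ge s_{\ell-1})$ and let $W_n=G(\ell,1,n)$. The set $\hat W_n$ of its irreducible complex representations is indexed by the $\ell$-tuples of partitions $\lambda=(\lambda^a)_{a\in L}$ of total size $n$. We use the usual indexing, in which the first symmetric power of the reflection representation containing $E=E_\lambda$ has degree
$$\mathbf b_E=\sum_{a,i}(\ell(i-1)+a)\lambda^a_i.$$

Put $X_a=\{\lambda^a_i-i+s_a;\ i\ge1\}$. Choose a *window* $[z-N,z-1]$ such that each $X_a$ contains all integers below it and none above it. The word of $E$ is given by $A_t=\{a;\ z-t\in X_a\}$ for $t\in[1,N]$. Its end is $s+(N-z)\mathbf 1$. Every word with end in $s+\mathbb Z\mathbf 1$ comes from a unique $E\in\bigsqcup_n\hat W_n$. Enlarging the window adds letters $\emptyset$ on the left and letters $L$ on the right.

The *entries* of $E$ are the elements of the various $X_a$ lying in the window, counted with multiplicity. Two representations are in the same *family* if, in a common window, they have the same entries; equivalently, their words have the same type. Let $\mathbf a_E$ be the sum of $\min(x,x')$ over all unordered pairs of entries, minus the same sum for the empty $\lambda$. For $\ell=2$, $s_0>s_1$, these are the families and the $\mathbf a$-function of [L03, §§22, 23]. For $s=(1,0,\dots,0)$ they are those of [M]. We show:

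(a) *If the words $v,w$ of $E',E$ satisfy $v\prec w$, then $\mathbf b_{E'}<\mathbf b_E$.*

For $1\le i\le w(N)_a$, the number of $t\in[1,N]$ with $\ell(i-1)+a\in\beta(w(t))$ is $\lambda^a_i$ plus a quantity independent of $\lambda$. The sum of the elements of $\beta(u)$ is $\sum_{x\ge1}R_x(u)$. Hence $\mathbf b_E-\sum_t\sum_{x\ge1}R_x(w(t))$ is independent of $\lambda$, and (a) follows.

**1.4.** Let $p\in[1,n]$ and $E\in\hat W_{n-p}$. Let $J_p(E)$ be the part of $\operatorname{Ind}_{W_{n-p}\times S_p}^{W_n}(E\boxtimes\mathrm{sgn})$ on which $\mathbf a=\mathbf a_E+\binom p2$.

By Pieri's rule, the induced representation is obtained by raising $p$ entries by $1$, in all ways that keep the elements of each $X_a$ distinct (in a large window). This increases $\mathbf a$ by $\binom p2$ plus the number of pairs consisting of a raised entry and a strictly larger unraised one. So $J_p$ raises the $p$ largest entries, ties being resolved in all ways. On words, it replaces one letter $K$ by the sum of all $AA'$ with $K=A\sqcup A'$. The position of $K$ and the number $|A|\ge1$ are fixed by requiring that $A$ and the letters before it have total size $p$.

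Put $(\lambda^*)^a={}^t\lambda^{\ell-1-a}$ and $s^*_a=-s_{\ell-1-a}$. On words, $*$ reverses the order of the letters, complements them, and applies $a\mapsto\ell-1-a$. Define $J'_p=*\circ J_p\circ*$, with $J_p$ taken for $s^*$. Then $J'_p$ replaces one letter $K$ by the sum of all $AA'$, of prescribed sizes, with $A\cup A'=L$ and $A\cap A'=K$. For $\ell=2$ the map $*$ is tensoring with sgn.

**1.5.** Let $\mathcal W$ be the set of words with no trivial letter and with end in $s+\mathbb Z\mathbf 1$. Let $\mathcal W_m$ be the subset of words of type $m$. Deleting trivial letters identifies each family $c$ with some $\mathcal W_m$, compatibly with $\preceq$. Thus $\mathcal R_c:=\mathbb Z[c]=\mathbb Z[\mathcal W_m]$.

Let $w=A_1\dots A_N\in\mathcal W_m$ and $t\in[1,N-1]$. If $A_t\cap A_{t+1}=\emptyset$, let $C_tw$ be obtained by replacing $A_tA_{t+1}$ by their union. If $A_t\cup A_{t+1}=L$, replace them by their intersection. When both conditions hold the new letter is trivial, and we delete it. In the other cases $C_tw$ is undefined. The type $m'$ of $C_tw$ depends only on $m,t$. Define
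$$\Sigma_t:\mathbb Z[\mathcal W_{m'}]\to\mathbb Z[\mathcal W_m],\qquad v'\mapsto\sum_{v\in\mathcal W_m;\ C_tv=v'}v.$$
From 1.4 we get:

(a) *Each of $J_p,J'_p$ maps any $\mathcal R_{c'}$ into some $\mathcal R_c$. Under our identifications it is either the identity or some $\Sigma_t$.*

We show the following converse.

(b) *Let $c=\mathcal W_m$ be a family. Either some $J_p$ or $J'_p$ with target $\mathcal R_c$ is the identity of $\mathbb Z[\mathcal W_m]$, or every nonzero $\Sigma_t$ with target $\mathbb Z[\mathcal W_m]$ is realized by some $J_p$ or $J'_p$ with target $\mathcal R_c$.*

Consider the words of $c$ before trivial letters are deleted. If a nonempty letter $K$ is followed by $\emptyset$, the first alternative holds, with $J_p:K\mapsto K\emptyset$. If $L$ is followed by a letter $K\ne L$, it holds with $J'_p:K\mapsto LK$. Otherwise the nontrivial letters are consecutive, and 1.4 gives the second alternative.

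## 2. The elements $G_w$

**2.1.** For $k\in[0,N]^L$ consider the $\mathfrak{gl}_N$-module $T^N_k=\bigotimes_{a\in L}\Lambda^{k_a}\mathbb Q^N$. The words of length $N$ and end $k$ form a basis of it: in the factor $a$ one takes the wedge, in increasing order, of the standard vectors numbered by $\{t;\ a\in A_t\}$. The weight of a word is its type. The divided power $f_t^{(j)}$ of a Chevalley generator moves $j$ elements of $A_t-A_{t+1}$ from $A_t$ to $A_{t+1}$, in all ways. The divided power $e_t^{(j)}$ does the reverse.

For weakly decreasing $k$, let $M_k\subset T^N_k$ be the simple submodule generated by the vector of highest weight. Its Young diagram has columns of lengths $k_a$. By Pieri's rule:

(a) *$T^N_u$ contains $M_{u^\downarrow}$ once, and its other simple summands are of the form $M_\kappa$ with $\kappa\triangleright u^\downarrow$.*

From now on $k$ is weakly decreasing. Let $\mathcal G_k$ be the canonical basis of $M_k$, with the quantum parameter specialized to $1$. For $k\in s+\mathbb Z\mathbf 1$, each of its elements lies in some $\mathcal R_c$. These are the *constructible representations* of [LM, 6.3], and they do not depend on the window. (We number the positions backwards; by [L93, 21.1.2] this does not change the canonical basis.) For $\ell=2$ they agree with Lusztig's constructible representations [LM, Theorem 10].

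A word is a *tableau* if each $w(t)$ is weakly decreasing. We use two known results.

(b) *The coefficients of words in the elements of $\mathcal G_k$ lie in $\mathbb N$* ([A]). *The coefficients of the tableaux form a square matrix which is unitriangular for suitable orderings* ([LT]).

(c) ([L93, 27.1, 27.2]) *Let $I\subset[1,N]$ be an interval, and restrict $M_k$ to $\mathfrak{gl}_I$. One can attach to each $G\in\mathcal G_k$ an $I$-label $\kappa$ so that the following hold. The elements with label $\trianglelefteq\kappa$ span the sum of the isotypic components of types $M_{\kappa'}$, $\kappa'\trianglelefteq\kappa$. Modulo the components with $\kappa'\triangleleft\kappa$, the elements with label $\kappa$ form the canonical basis of a direct sum of copies of $M_\kappa$.*

Let $\kappa_t(G)$ be the $[1,t]$-label of $G$. Applying (c) and the branching rule successively for $t=N-1,N-2,\dots$ gives the usual Gelfand–Tsetlin indexing:

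(d) *$G\mapsto(\kappa_t(G))_t$ is a bijection from $\mathcal G_k$ to the set of paths of tableaux with end $k$.*

**2.2.** Two words $v,w$ with the same length and end are *equivalent* if $v(t)^\downarrow=w(t)^\downarrow$ for all $t$. Each class with end $k$ contains exactly one tableau. So by 2.1(d), to each word $w$ with end $k$ corresponds a unique $G_w\in\mathcal G_k$ with $\kappa_t(G_w)=w(t)^\downarrow$ for all $t$.

The words in a class can be built from right to left. Suppose $w(t)$ is known. Then the condition on $A_t$ is that it meets each level set $\{a;\ w(t)_a=j\}$ in a prescribed number of elements.

Call $w$ *steady* if, for all $t$ and all $a<a'$,
$$w(t-1)_a>w(t-1)_{a'}\ \Longrightarrow\ w(t)_a>w(t)_{a'}.$$
This says that $A_t$ meets each level set of $w(t)$ in an initial segment of that set. Hence:

(a) *Each class contains exactly one steady word. Thus $w\mapsto G_w$ is a bijection from the steady words with end $k$ to $\mathcal G_k$.*

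**2.3.** We show:

(a) *If $v$ occurs in $G_w$, then $v(t)^\downarrow\trianglelefteq w(t)^\downarrow$ for all $t$.*

(b) *Every word equivalent to $w$ has coefficient $1$ in $G_w$.*

Define $q:T^N_k\to T^t_{v(t)}$ as follows. A word whose last $N-t$ letters are those of $v$ goes to the word formed by its first $t$ letters, and all other words go to $0$. This map commutes with $\mathfrak{gl}_{[1,t]}$. By 2.1(c), $q(G_w)$ lies in a sum of modules $M_\kappa$ with $\kappa\trianglelefteq w(t)^\downarrow$. If $v$ occurs in $G_w$ then $q(G_w)\ne0$, and (a) follows from 2.1(a).

By (a), the square matrix in 2.1(b) is triangular when each tableau $w$ is matched with $G_w$. Its determinant is $\pm1$ and its entries lie in $\mathbb N$. So the tableau equivalent to $w$ has coefficient $1$ in $G_w$.

Now let $v$ be equivalent to $w$. By 2.1(a), $q(G_w)$ lies in the submodule of $T^t_{v(t)}$ generated by the vector of highest weight. A permutation $\sigma$ of $L$ fixing $v(t)$ permutes the tensor factors, commutes with $\mathfrak{gl}_{[1,t]}$ and fixes that vector. Hence it fixes $q(G_w)$. So applying $\sigma$ to the first $t$ letters of $v$ gives an equivalent word with the same coefficient. By the description of a class in 2.2, such moves for $t=N,N-1,\dots,1$ carry $v$ to any equivalent word. This proves (b).

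**2.4.** In 2.4 and 2.5 we fix $i\in[1,\ell-1]$ with $k_{i-1}>k_i$, and put $H=[i,\ell-1]$. Then $\tilde k=k+1_H$ is weakly decreasing. If $w$ has end $k$, the word $Hw$ has length $N+1$ and end $\tilde k$. We show:

(a) *A steady word $w$ with end $k$ is determined by the class of $Hw$.*

Put $\tilde w(t)=w(t)+1_H$, so that all $\tilde w(t)^\downarrow$ are given. We recover the two multisets $\{\tilde w(t)_a\}_{a<i}$ and $\{\tilde w(t)_a\}_{a\ge i}$ by induction on $t$. They are known for $t=0$.

For $t\ge1$, let $n_j$ be the number of $a\in A_t$ with $\tilde w(t-1)_a=j$. It is known, being the increase in the number of coordinates exceeding $j$. Let $p_j$ be the number of $a<i$ with $\tilde w(t-1)_a=j$, which is known by induction. Suppose $a<i\le a'$ and $\tilde w(t-1)_a=\tilde w(t-1)_{a'}$. Then $w(t-1)_a=w(t-1)_{a'}+1$, so by steadiness $a'\in A_t$ forces $a\in A_t$. Hence exactly $\min(n_j,p_j)$ of the $n_j$ elements are less than $i$. This determines both multisets at time $t$.

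The multisets determine every $w(t)^\downarrow$, and (a) follows from 2.2(a).

**2.5.** We show:

(a) *If $w$ is steady and $v$ occurs in $G_w$, then $(v(t)+1_H)^\downarrow\trianglelefteq(w(t)+1_H)^\downarrow$ for all $t$.*

Let $I=[2,N+1]$. Define $\pi:T^{N+1}_{\tilde k}\to T^N_k$ by $Hv\mapsto v$, with words not beginning with $H$ sent to $0$. This map commutes with $\mathfrak{gl}_I\cong\mathfrak{gl}_N$.

The restriction of $M_{\tilde k}$ to $\mathfrak{gl}_I$ is multiplicity free, and its summands have the form $M_\kappa$ with $\kappa=\tilde k-1_{H'}$. If $|H'|=|H|$ then $\kappa\trianglelefteq k$, because $H$ is a final segment of $L$. By 2.1(a), $\pi$ kills every summand other than $M_k$. By 2.1(c), it therefore kills every element of $\mathcal G_{\tilde k}$ whose $I$-label is not $k$. By 2.1(c) and Schur's lemma, there are a scalar $\gamma$ and a bijection $\tilde G\mapsto G$ from the elements with label $k$ to $\mathcal G_k$ such that $\pi(\tilde G)=\gamma G$.

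Let $w$ be steady. By 2.3(b), $w$ occurs in $\pi(G_{Hw})$. Hence $\gamma\ne0$ and $\pi(G_{Hw})=\gamma G_{\theta(w)}$ for a steady word $\theta(w)$. By 2.4(a) the map $\theta$ is injective, so it permutes the finite set of steady words with end $k$. Since $w$ occurs in $G_{\theta(w)}$, 2.3(a) gives $w(t)^\downarrow\trianglelefteq\theta(w)(t)^\downarrow$ for all $t$. Going round a cycle of $\theta$, we see that these are equalities. Thus $\theta(w)=w$.

It follows that if $v$ occurs in $G_w$, then $Hv$ occurs in $G_{Hw}$. Now (a) follows from 2.3(a).

**Proposition 2.6.** *If $w$ is steady, then $G_w\in w+\sum_{v\prec w}\mathbb Nv$.*

Let $v$ occur in $G_w$, fix $t$, and put $u=w(t)$, $u'=v(t)$. By 2.1(b) and 2.3(b), it suffices to prove
$$R_{\ell j+i}(u')\le R_{\ell j+i}(u)\qquad(j\in\mathbb N,\ i\in[0,\ell]).$$
By 1.2(b), this follows from 2.3(a) if $i\in\{0,\ell\}$, and from 2.5(a) if $k_{i-1}>k_i$.

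Any other $i$ lies strictly between two consecutive values $i_0<i_1$ already treated, and $k$ is constant on $[i_0,i_1-1]$. The difference $R_{\ell j+a}(u')-R_{\ell j+a+1}(u')$ is $1$ if $u'_a>j$ and $0$ otherwise. Therefore
$$R_{\ell j+i}(u')\le\min\big(R_{\ell j+i_0}(u'),\ R_{\ell j+i_1}(u')+i_1-i\big).$$
Since $w$ is steady with end $k$, the vector $u$ is weakly increasing on $[i_0,i_1-1]$. For $u$ the successive differences thus have the form $0,\dots,0,1,\dots,1$, and the displayed inequality is an equality. The proposition follows.

**2.7.** Suppose that the type $m$ of $G\in\mathcal G_k$ has $m_t$ or $m_{t+1}$ in $\{0,\ell\}$. We show:

(a) *Each of $e_t^{(j)}G$, $f_t^{(j)}G$ is zero or lies in $\mathcal G_k$.*

Put $d=m_t+m_{t+1}$. Among the possible $[t,t+1]$-labels with sum $d$ there is a smallest one, $\kappa$. It has highest weight $(d,0)$ if $d\le\ell$, and $(\ell,d-\ell)$ otherwise. The weight $(m_t,m_{t+1})$ is extremal in $M_\kappa$ and occurs for no other label. By 2.1(c), $G$ is an extremal vector of a simple $\mathfrak{gl}_2$-submodule whose canonical basis is contained in $\mathcal G_k$. This proves (a).

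These operators include the interchange of a trivial letter with a neighbour. Two families identified with the same $\mathcal W_m$ have, in a common window, equally many letters $L$ and equally many letters $\emptyset$. So they are connected by such interchanges, and their constructible representations give the same subset of $\mathbb Z[\mathcal W_m]$. Steadiness is unaffected by trivial letters. By 2.6, this subset therefore consists of one element $G_w\in w+\sum_{v\prec w}\mathbb Nv$ for each steady $w\in\mathcal W_m$.

Each $\Sigma_t$ is obtained by applying a divided power of a Chevalley generator to a pair of letters $K\emptyset$ or $LK$. Hence (a) gives:

(b) *If $w'\in\mathcal W_{m'}$ is steady, then $\Sigma_t(G_{w'})=G_v$ for some steady $v\in\mathcal W_m$.*

## 3. The basis $\mathfrak F_c$

**3.1.** Let $w=A_1\dots A_N\in\mathcal W_m$. Define a total order on $L$ by $a>_ta'$ if $\ell w(t)_a+a>\ell w(t)_{a'}+a'$. For subsets, $A>_tA'$ means that $a>_ta'$ for all $a\in A$, $a'\in A'$. We say that $t$ is a *peak* of $w$ if $C_tw$ is defined and
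$$A_t-A_{t+1}\ >_{t-1}\ A_{t+1}-A_t.$$
On a fibre of $C_t$, the sets $A_t\cap A_{t+1}$ and $A_t\cup A_{t+1}$ are fixed, and $A_t-A_{t+1}$ is any subset of given size of their difference. So each fibre contains exactly one word having $t$ as a peak.

**3.2.** We show:

(a) *Let $v,w\in\mathcal W_m$. If $t$ is a peak of $w$, and $C_tv$ is defined with $C_tv\preceq C_tw$, then $v\preceq w$.*

For $t'\ne t$, the relation $v(t')\preceq w(t')$ is part of the hypothesis, up to adding $\mathbf 1$. Let $A,A'$ be the letters of $v$ at $t,t+1$. Put
$$v^-=v(t-1)+1_{A\cap A'},\qquad v^+=v(t-1)+1_{A\cup A'},$$
and define $w^\pm$ in the same way. The pair $(v^-,v^+)$ equals $(v(t-1),v(t+1))$ if $m_t+m_{t+1}\le\ell$, and $(v(t+1)-\mathbf 1,v(t-1)+\mathbf 1)$ otherwise. Hence $v^\pm\preceq w^\pm$.

The number $d=|A-A'|$ depends only on $m,t$. By 1.2(a),
$$R_x(v(t))\le\min\big(R_x(v^-)+d,\ R_x(v^+)\big).$$
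For $w$ this is an equality, since $A_t-A_{t+1}$ consists of the $d$ largest elements, for $>_{t-1}$, of the symmetric difference of $A_t$ and $A_{t+1}$. This proves (a).

**3.3.** We show:

(a) *Let $t<t'$ be peaks of $w$. There is a word $w''$ obtained from each of $C_tw$, $C_{t'}w$ by contracting a peak, in such a way that the two resulting composites of maps $\Sigma$ coincide.*

If $t'\ge t+2$, the two contractions involve different letters, and neither changes the order used by the other. So (a) is clear.

Let $t'=t+1$, and let $A,A',A''$ be the letters at $t,t+1,t+2$. Note that $a\in A$ and $a>_{t-1}a'$ imply $a>_ta'$.

Suppose that $A\cap A'=\emptyset$ and $A'\cup A''=L$. Choose $a\in A$ and $a'\in L-A''$. The peak $t$ gives $a>_{t-1}a'$, hence $a>_ta'$. The peak $t+1$ gives $a'>_ta$, a contradiction. If $A\cup A'=L$ and $A'\cap A''=\emptyset$, we reach the same contradiction with $a\in A''$ and $a'\in L-A$.

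Suppose that $A\cap A'=A'\cap A''=\emptyset$. Then $A>_tA'>_tA''$, so the three letters are pairwise disjoint. Adding $1_A$ does not affect the order on $A'\cup A''$, so $A>_{t-1}A'>_{t-1}A''$. Thus $t$ is a peak of both $C_tw$ and $C_{t+1}w$, and contracting it gives the same word. Both composites replace one letter (possibly a deleted $L$) by the sum of its ordered partitions into parts of sizes $m_t,m_{t+1},m_{t+2}$.

Finally suppose that $A\cup A'=A'\cup A''=L$. Then $L-A''>_tL-A'>_tL-A$, so the complements are pairwise disjoint. The first two lie in $A$, so the same inequalities hold for $>_{t-1}$. We conclude as before, with partitions of the complement. This proves (a).

**3.4.** For $w\in\mathcal W_m$ we define $\rho_w\in\mathbb Z[\mathcal W_m]$ by induction on the length:

(i) if $w$ has a peak $t$, then $\rho_w=\Sigma_t(\rho_{C_tw})$;

(ii) if $w$ has no peak and is steady, then $\rho_w=G_w$;

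(iii) otherwise $\rho_w=w$.

By 3.3(a) and induction, (i) does not depend on $t$. By 2.7, 3.2(a) and induction,

(a) $\rho_w\in w+\sum_{v\prec w}\mathbb Nv$.

By the last sentence of 3.1,

(b) *each $\Sigma_t(\rho_{w'})$ is of the form $\rho_w$.*

We show:

(c) *If $w$ is steady, then $\rho_w=G_w$.*

We may assume that $w$ has a peak $t$. Up to multiples of $\mathbf 1$, the path of $C_tw$ is a subsequence of that of $w$, so $C_tw$ is steady. By induction and 2.7(b), $\rho_w=G_v$ with $v$ steady. Comparing the largest words on the two sides gives $v=w$.

**3.5.** A *top* of a nonzero representation is a constituent on which $\mathbf b$ is maximal. We define sets $\mathfrak F'_n\subset\mathfrak F_n$ of representations of $W_n$ by induction on $n$. The set $\mathfrak F'_n$ consists of

(i) the constructible representations;

(ii) the $J_p(\rho)$ and $J'_p(\rho)$ with $p\in[1,n]$, $\rho\in\mathfrak F_{n-p}$.

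The set $\mathfrak F_n$ is the union of $\mathfrak F'_n$ with

(iii) the $E\in\hat W_n$ which are not a top of any element of $\mathfrak F'_n$.

For a family $c$ put $\mathfrak F_c=\mathfrak F_n\cap\mathcal R_c$.

**Theorem 3.6.** *Let $\ell\ge2$, $n\ge0$, and let $s_0\ge\dots\ge s_{\ell-1}$ be integers.*

(i) *Each element of $\mathfrak F_n$ lies in some $\mathcal R_c$ and has a unique top, of multiplicity one. Taking the top is a bijection $\mathfrak F_c\to c$.*

(ii) *$\mathfrak F_c$ is a $\mathbb Z$-basis of $\mathcal R_c$. When $c$ is ordered by increasing $\mathbf b$, the transition matrix is unitriangular with entries in $\mathbb N$.*

(iii) *$\mathfrak F_c$ contains the constructible representations in $\mathcal R_c$, and every $E\in c$ with $\mathbf b_E$ minimal in $c$. The maps $J_p,J'_p$ send basis elements to basis elements.*

(iv) *The tops of the constructible representations are exactly the $E$ whose word is steady.*

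For $E\in c=\mathcal W_m$ with word $w$, put $\rho_E=\rho_w\in\mathcal R_c$. By 3.4(a) and 1.3(a), $E$ is the unique top of $\rho_E$ and has multiplicity one. In view of 3.4(c), all assertions follow once we know that $\mathfrak F_n=\{\rho_E;\ E\in\hat W_n\}$. We prove this by induction on $n$.

By 1.5(a) and 3.4(b),(c), each element of $\mathfrak F'_n$ is some $\rho_E$. So $E$ is a top of an element of $\mathfrak F'_n$ exactly when $\rho_E\in\mathfrak F'_n$. It remains to show that $\rho_E\ne E$ implies $\rho_E\in\mathfrak F'_n$.

If the word of $E$ has no peak, then $\rho_E\ne E$ means that $\rho_E$ is constructible. If it has a peak, either alternative of 1.5(b) shows that $\rho_E$ is $J_p(\rho_{E'})$ or $J'_p(\rho_{E'})$ for some $p,E'$. By induction $\rho_{E'}\in\mathfrak F_{n-p}$. The theorem is proved.

**3.7.** For $\ell=2$, step 3.5(iii) adjoins only representations with minimal $\mathbf b$ in their family (see 4.1). For larger $\ell$ more may be needed. If $\ell=4$, $n=1$, $s=(1,0,0,0)$, the characters $\chi_1,\chi_2,\chi_3$ with $\mathbf b_{\chi_i}=i$ form a family, and its basis is $\chi_1,\ \chi_2,\ \chi_1+\chi_2+\chi_3$.

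## 4. Classical types

**4.1.** Let $\ell=2$ and $s=(r,0)$ with $r\ge1$. Thus $W_n$ is of type $B_n$, with weight $1$ on transpositions and $r$ on sign changes. We identify $w\in\mathcal W$ with $h(t)=w(t)_0-w(t)_1$. This is a path with steps $\pm1$ from $h(0)=0$ to $h(N)=r$, and a family consists of all such paths of a given length $N$.

Put $\|y\|=|y-\frac12|$. Then $t$ is a peak of $h$ exactly when $h(t-1)=h(t+1)$ and $\|h(t)\|=\|h(t-1)\|+1$. So the peaks are the interior local maxima of height $\ge2$ and the interior local minima of height $\le-1$. The only path of length $N$ without a peak is
$$h^0_N(t)=\max(\bar t,\ t-N+r).$$
If $N>r$ it is not steady, and if $N=r$ it is the only path. In both cases its basis element is $h^0_N$ itself. For any other $h$ the element $\rho_h$ is reducible. So $h^0_N$ is the unique element of the family with minimal $\mathbf b$. We obtain:

(a) *$\bigsqcup_n\mathfrak F_n$ is the smallest set which contains the representation with minimal $\mathbf b$ in each family and is stable under all $J_p,J'_p$.*

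If $r=1$, these minimal representations are the special ones. They are permuted by $\otimes\,\mathrm{sgn}$, so the same is true of $\mathfrak F_n$. Hence $\mathfrak F_c$ contains the basis of [L23, 6.3], and therefore equals it. By [L23, 1.7, 1.8, 2.5], each transition matrix in type $D$ equals one in type $B$ with $r=1$. So Theorems 4.4 and 4.6 apply to type $D$ as well.

**4.2.** A *diagram* on $[1,N]$ is a set $B$ of disjoint pairs $(i,j)$, $i<j$, called *arcs*, such that the points strictly inside any arc are paired among themselves by $B$. Unpaired points are *free*. Let $\mathcal D_N$ be the set of diagrams with at least $r$ free points.

Step $i$ of a path $h$ is $h(i)-h(i-1)$. For $B\in\mathcal D_N$, let $\rho_B$ be the sum of the $2^{|B|}$ paths in which steps $i,j$ are opposite for each arc $(i,j)$, and whose steps at the free points are, in order, those of $h^0_{N-2|B|}$. Let $h_B$ be the one among them in which step $i$ is $+1$ for each arc $(i,j)$.

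The map $\Sigma_t$ acts on the $\rho_B$ by inserting the arc $(t,t+1)$. Every nonempty diagram has an arc of this form. Hence $\{\rho_B\}=\{\rho_h\}$, since both sets are generated from the paths $h^0_N$ by the maps $\Sigma_t$.

**4.3.** For integers $y\equiv y'\pmod 2$, let $\sum_{x:\,y\to y'}$ denote summation over $x=y+1,y+3,\dots,y'-1$ if $y\le y'$. If $y>y'$, put $\sum_{x:\,y\to y'}=-\sum_{x:\,y'\to y}$.

The *children* of an arc of $B$ are the maximal arcs strictly inside it. For an arc $\alpha=(i,j)$, a path $h$ and $y\equiv j-1\pmod2$, define recursively
$$F_\alpha(y,h)=\sum_{x:\,y\to h(j-1)}\ \prod_{\alpha'\text{ child of }\alpha}F_{\alpha'}(x,h).$$
The parities agree because the right end of a child is congruent to $j-1$.

If $\alpha$ is a maximal arc with $\nu$ free points to its right, put $y_\alpha=h^0_N(N-\nu-1)$. This depends only on $r$ and $\nu$. Define
$$F_B(h)=\prod_{\alpha\text{ maximal}}F_\alpha(y_\alpha,h),\qquad d(h,B)=\tfrac12\sum_t\big(h(t)-h_B(t)\big).$$

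**Theorem 4.4.** *The $\rho_B$, $B\in\mathcal D_N$, are distinct, and for every path $h$ of length $N$ we have*
$$h=\sum_{B\in\mathcal D_N}(-1)^{d(h,B)}F_B(h)\,\rho_B.$$

Let $g$ be a path of length $N-2$. Write $\Sigma_tg=g^++g^-$, where $g^\pm(t)=g(t-1)\pm1$. We first show:

(a) *$F_B(g^+)-F_B(g^-)$ is $0$ if $(t,t+1)\notin B$. Otherwise it is $F_{B'}(g)$, where $B'$ is obtained by deleting that arc and its two points.*

The paths $g^\pm$ differ only at $t$. This value enters $F_B$ only as the upper limit for an arc $\alpha=(i,t+1)$, so we may assume that such an arc exists. With $x=g(t-1)$, we have for all $y$
$$F_\alpha(y,g^+)-F_\alpha(y,g^-)=\prod_{\alpha'\text{ child of }\alpha}F_{\alpha'}(x,g^+).$$
If $i<t$, the last child ends at $t$. Its sum is over $x\to x$, hence is $0$. If $i=t$, the product is $1$. Now $F_B$ is linear in the function $F_\alpha(\cdot,h)$, and deleting $(t,t+1)$ changes neither the other upper limits nor the other numbers $y_{\alpha'}$. This proves (a).

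Next we show that for $B,B_1\in\mathcal D_N$,

(b) $\sum_{h\text{ occurring in }\rho_{B_1}}(-1)^{d(h,B_1)}F_B(h)=\delta_{B,B_1}$.

If $B_1=\emptyset$, the sum is $F_B(h^0_N)$. This is $1$ for $B=\emptyset$. For $B\ne\emptyset$, the last maximal arc $\alpha=(i,j)$ has $j=N-\nu$. Then $h^0_N(j-1)=y_\alpha$, so $F_B(h^0_N)=0$.

If $B_1\ne\emptyset$, choose $(t,t+1)\in B_1$. Reversing the two steps of an arc $(i,j)$ changes $d$ by $\pm(j-i)$, which is odd. So the sign in (b) is $-1$ to the number of reversed arcs. Grouping the terms in pairs $g^\pm$ and using (a), we get $0$ if $(t,t+1)\notin B$. Otherwise we get the same sum for the two diagrams with this arc deleted. This proves (b) by induction.

Since $d(h,B)-d(h,B_1)$ is independent of $h$, (b) says that the linear forms $h\mapsto(-1)^{d(h,B)}F_B(h)$ are dual to the $\rho_B$. The $\rho_B$ span by 4.2, and the theorem follows.

For example, if $r=1$ and $h=(0,-1,-2,-1,0,1)$, then
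$$h=\rho_{14,23}-\rho_{12,34}-\rho_{23}+\rho_{12}+\rho_{34}-\rho_\emptyset.$$

**4.5.** By 4.2 and 4.4 there is a unique bijection $h\mapsto B(h)$ from paths to $\mathcal D_N$ with $\rho_h=\rho_{B(h)}$. If $t$ is a peak of $h$, then $B(h)$ is obtained from $B(C_th)$ by inserting $(t,t+1)$.

As in [L23, 2.6], let $\le$ be the transitive closure of the relation "$g$ occurs in $\rho_h$".

**Theorem 4.6.** *We have $g\le h$ if and only if $\|g(t)\|\le\|h(t)\|$ for all $t$.*

Suppose that $g$ occurs in $\rho_h$. If $h$ has no peak, then $g=h$. If $t$ is a peak, then $C_tg$ occurs in $\rho_{C_th}$, and induction gives the inequalities away from $t$. Moreover
$$\|g(t)\|\le\|g(t-1)\|+1\le\|h(t-1)\|+1=\|h(t)\|.$$

Conversely, assume the inequalities. Since $g(t)\equiv h(t)\pmod2$, we have $g(t)=h(t)$ whenever $h(t)\in\{0,1\}$. Put $g'(t)=1+|g(t)-1|$ if $h(t)\ge1$, and $g'(t)=-|g(t)|$ if $h(t)\le0$. Then $g'$ is a path from $0$ to $r$. Using parity again, $1\le g'(t)\le h(t)$ in the first case and $h(t)\le g'(t)\le0$ in the second.

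Suppose $h(t)>g'(t)$ for some $t$, and choose such a $t$ with $h(t)$ maximal. It is a local maximum of height at least $3$, hence a peak. Lowering $h(t)$ by $2$ gives a path which occurs in $\rho_h$ and satisfies the same inequalities with $g'$. The case $h(t)<g'(t)$ is symmetric. Repeating these moves, we find that $g'$ precedes $h$ for $\le$.

Now take a maximal interval on which $g\ne g'$, together with its two neighbouring points. There $g'$ is an excursion above $1$ or below $0$, and $g$ is its mirror image. Contracting peaks shows that $B(g')$ pairs the steps of such an excursion among themselves. So $g$ is obtained from $g'$ by reversing some arcs, and $g$ occurs in $\rho_{g'}$. The theorem is proved.

**4.7.** Put $D=N-1$, and let $V_D=V_D^0\oplus V_D^1$ be the $\mathbb F_2$-vector space of [L23, §1], with basis $e_1,\dots,e_D$. For a diagram $B$, let $\langle B\rangle$ be spanned by the vectors $e_i+\dots+e_{j-1}$, $(i,j)\in B$.

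By [L23, 1.1, 1.2(a), 1.6(b)], the map $B\mapsto(\langle B\rangle^1\subset(\langle B\rangle^0)^!)$ is a bijection from all diagrams to Lusztig's set $\breve{\mathcal C}(V_D^1)$ of pairs of subgroups of $V_D^1$. The quotient of this pair has dimension $\lfloor N/2\rfloor-|B|$. Hence:

(a) *A family whose paths have length $N$ is indexed by the pairs $(\Gamma'\subset\Gamma'')\in\breve{\mathcal C}(V^1_{N-1})$ with $|\Gamma''/\Gamma'|\ge2^{\lfloor r/2\rfloor}$.*

For $r=1$, induction shows that $\|h(t)\|-\frac12$ is the number of arcs $(i,j)\in B(h)$ with $i\le t<j$. This is the number $f_t(\langle B(h)\rangle)$ of [L23, 1.1]. So in classical types the order of [L23, 2.7] is the coordinatewise order on the numbers $f_t$.

## 5. Weyl groups with unequal parameters

**5.1.** Let $W$ be a Weyl group with a positive weight function. We use the families, constructible representations and maps $J_{W'}^W$ of [L03]. For irreducible $W$, define $\mathfrak F(W)$ by the rule 3.5, using in (ii) the maps $J_{W'}^W$ and $\rho\mapsto\mathrm{sgn}\otimes J_{W'}^W(\rho\otimes\mathrm{sgn})$ for all proper standard parabolic subgroups $W'$. For a product, take external tensor products. In type $A$ this gives the irreducible representations, since these are the constructible ones.

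**Theorem 5.2.** *Let $W$ be irreducible, with a positive weight function which is not constant on the simple reflections. Then 3.6(i)–(iii) hold for $\mathfrak F(W)$, with the maps of 5.1 in place of $J_p,J'_p$.*

Let $W$ be of type $B_n$, and let $r$ be the weight of a sign change divided by that of a transposition. If $r\notin\mathbb Z$, the constructible representations are the irreducible ones [L03, 22.25], and there is nothing to prove. Let $r\in\mathbb Z$. Every irreducible representation of $S_p$ is $J$-induced from the sign of a Young subgroup. By transitivity, 5.1 gives the same set as 3.5, and Theorem 3.6 applies.

In type $G_2$, the only family with more than one element consists of the two representations of dimension $2$, with $\mathbf b=1,2$. Its only constructible representation is their sum [L03]. Step (ii) produces only constructible representations, and the result follows.

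Let $W$ be of type $F_4$. We use the list of constructible representations in [L03, 22.27], as corrected in [G], with the notation of [G]. The reducible ones are
$$4_1+16,\qquad 6_1+12+16,\qquad 6_2+12+16,$$
and, when one weight is twice the other, also
$$1_3+8_3,\quad 8_3+9_1,\quad 2_1+9_1,\qquad 1_2+8_4,\quad 9_4+8_4,\quad 2_2+9_4.$$
The other constructible representations are the irreducible ones not appearing in these sums. The $\mathbf b$-invariants are as follows [GP, Table C.3].

| $E$ | $12$ | $16$ | $6_1,6_2$ | $4_1$ | $9_1$ | $8_3$ | $2_1$ | $1_3$ | $8_4$ | $9_4$ | $1_2$ | $2_2$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mathbf b_E$ | 4 | 5 | 6 | 8 | 2 | 3 | 4 | 12 | 9 | 10 | 12 | 16 |

So the first term of each sum is its unique top, and these tops are distinct.

It remains to apply step (ii) to elements which are not constructible. In type $B_n$ with integral $r$, a family with more than one element requires $n\ge r+1$. So by §4 the only such element for a proper parabolic subgroup is $E=E_{((1),(2))}$, in type $B_3$ with $r=2$.

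The representation $E+E\otimes\mathrm{sgn}$ is constructible. Hence its image under $J$ is constructible, and lies in the family $\{1_3,8_3,9_1,2_1\}$ having the same $\mathbf a$-value. Since $\dim E=3$, Frobenius reciprocity shows that this image is $8_3+9_1$. The symmetric square of the reflection representation of $W$ is $1+9_1$, and $\mathbf b_E=2$, so $9_1$ occurs in $J(E)$. Also $J(E\otimes\mathrm{sgn})\ne0$, since truncated induction kills no irreducible representation [L03, §20].

Thus $J(E)=9_1$ and $\mathrm{sgn}\otimes J(E\otimes\mathrm{sgn})=8_4$. Neither is among the tops already found. Step (iii) adjoins $12$ and $16$, and the theorem is proved.

## 6. An entry of the Fourier transform

**6.1.** Let $D=2n$, and let $S=\mathbb Z/(D+1)$ with its cyclic order. Let $V$ be the $\mathbb F_2$-vector space of subsets of $S$ of even size, with symplectic form $|X\cap Y|\bmod2$. For $D\ge2$ the vectors $e_t=\{t,t+1\}$ form a circular basis in the sense of [L20a].

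Lusztig's collection $\mathcal F(S)$ consists of the subspace $0$ and the subspaces $U'\oplus\mathbb F_2e_t$ with $U'\in\mathcal F(S-e_t)$. Here $S-e_t$ has the induced cyclic order, and $\mathcal F(S)=\{0\}$ if $|S|=1$. The characteristic functions $[U]$, $U\in\mathcal F(S)$, form a basis of $\mathbb Q[V]$ ([L20], [L20a]).

Write the Fourier transform as $\Phi[U]=\sum_{U_1}n_{U,U_1}[U_1]$. In particular $\Phi[0]=2^{-n}[V]$. Conjecture 3.4 of [L24], verified there for $D\le8$, asserts that each $n_{U,U_1}$ is $0$ or $\pm2^{-j}$ with $j\in[0,n]$.

**6.2.** Let $X\in V$. Since $|S|$ is odd, there is a unique function $v_X$ on $S$ with $v_X(t-1)+v_X(t)=1_X(t)$ for all $t$, namely
$$v_X(t)=\tfrac12\sum_{j=0}^D(-1)^j1_X(t-j)\in\mathbb Z.$$
Let $I\subset S$ be such that the pairs $e_t$, $t\in I$, are disjoint. Let $U_I\in\mathcal F(S)$ be their span, and put
$$\psi_I(X)=(-1)^{|I|+|X|/2}\prod_{t\in I}v_X(t).$$
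We show:

(a) *For $U\in\mathcal F(S)$ we have $\sum_{X\in U}\psi_I(X)=\delta_{U,U_I}$.*

This is clear for $U=0$. Let $U=U'\oplus\mathbb F_2e_t$ and $X\in U'$. Then $v_{X\cup e_t}-v_X$ is the characteristic function of $\{t\}$. Also $v_X(t-1)=v_X(t+1)$, so $v_X$ restricts to the corresponding function for $S-e_t$.

If $t\notin I$, then $\psi_I(X)+\psi_I(X\cup e_t)=0$, and $U\ne U_I$. If $t\in I$, this sum is $\psi_{I-\{t\}}(X)$, computed in $S-e_t$. Now (a) follows by induction.

For odd $n$ let $T_n=\sum y_0y_1\cdots y_{n-1}$, summed over the sequences of positive integers with $y_0=y_{n-1}=1$ and $|y_a-y_{a-1}|=1$. Thus
$$T_1=1,\quad T_3=2,\quad T_5=16,\quad T_7=8+24+24+72+144=272.$$
These are the tangent numbers (see [F]), though we do not need this fact.

**Theorem 6.3.** *Let $n$ be odd, and let $U$ be spanned by $e_1,e_3,\dots,e_{D-1}$. Then*
$$n_{0,U}=(-1)^{(n-1)/2}\,2^{-n}\,T_n.$$
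*For $D=14$ this equals $-17/8$. Conjecture 3.4 of* [L24] *is false for every even $D\ge14$.*

By 6.2(a), $2^nn_{0,U}=\sum_{X\in V}\psi_I(X)$ with $I=\{1,3,\dots,D-1\}$. Put $y_a=v_X(2a+1)$ for $a\in[0,n]$. These numbers are determined by
$$y_a-y_{a-1}=1_X(2a+1)-1_X(2a),\qquad y_0+y_n=1_X(1).$$
If $X$ is disjoint from $e_{2a}$ for some $a\in[1,n]$, then adjoining $e_{2a}$ keeps all the $y$'s and changes the sign of $\psi_I$. After these cancellations, only the $X$ meeting each $e_{2a}$ in one point remain. Since $n$ is odd, such an $X$ contains $1$ and has $n+1$ elements.

These $X$ correspond bijectively to the integer sequences $y_0,\dots,y_n$ with steps $\pm1$ and $y_0+y_n=1$. For them $\psi_I(X)=(-1)^{(n-1)/2}y_0\cdots y_{n-1}$. If this product is nonzero, its factors all have the same sign. Then $y_0+y_n=1$ forces them to be positive, with $y_0=1$, $y_n=0$ and $y_{n-1}=1$. This proves the formula. For $D=2$ and $D=6$ it agrees with the tables in [L24, 3.3].

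Finally, the map $[U']\mapsto[U'\oplus\mathbb F_2e_t]$ commutes with the Fourier transforms [L20a]. So every entry for $D-2$ is also an entry for $D$, and the last assertion follows.

## References

[A] S. Ariki, *On the decomposition numbers of the Hecke algebra of $G(m,1,n)$*, J. Math. Kyoto Univ. 36 (1996), 789–808.

[B] C. Bonnafé, *Constructible characters and b-invariants*, arXiv:1302.2721.

[EW] B. Elias and G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016), 295–374.

[F] P. Flajolet, *Combinatorial aspects of continued fractions*, Discrete Math. 32 (1980), 125–161.

[G] M. Geck, *Computing Kazhdan–Lusztig cells for unequal parameters*, J. Algebra 281 (2004), 342–365.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

[LS] A. Lascoux and M.-P. Schützenberger, *Polynômes de Kazhdan & Lusztig pour les grassmanniennes*, Astérisque 87–88 (1981), 249–266.

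[LM] B. Leclerc and H. Miyachi, *Constructible characters and canonical bases*, J. Algebra 277 (2004), 298–317.

[LT] B. Leclerc and P. Toffin, *A simple algorithm for computing the global crystal basis of an irreducible $U_q(sl_n)$-module*, Internat. J. Algebra Comput. 10 (2000), 191–208.

[L93] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[L03] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[L18] G. Lusztig, *A new basis for the representation ring of a Weyl group, II*, arXiv:1808.06896.

[L19] G. Lusztig, *A new basis for the representation ring of a Weyl group*, Represent. Theory 23 (2019), 439–461.

[L20] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, Represent. Theory 24 (2020).

[L20a] G. Lusztig, *Fourier transform as a triangular matrix*, Represent. Theory 24 (2020); arXiv:2001.11414.

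[L23] G. Lusztig, *Precuspidal families and indexing of Weyl group representations*, arXiv:2304.05130.

[L24] G. Lusztig, *A monotonicity property for the new basis of $\mathbf C[(\mathbf Z/2)^D]$*, arXiv:2407.20953.

[L26a] G. Lusztig, *Antispecial representations of Weyl groups*, arXiv:2601.10856.

[L26b] G. Lusztig, *Symplectic $F_2$-vector spaces and Dyck words*, arXiv:2608.14879.

[M] G. Malle, *Unipotente Grade imprimitiver komplexer Spiegelungsgruppen*, J. Algebra 177 (1995), 768–826.
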